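\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,float}
\usepackage{algorithm,algpseudocode}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sP}{\mathsf{P}}

\title{The Optimal Rate for Learning Sparse Graphons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Abbe, Li and Sly showed that the part of a graphon above the Kesten--Stigum threshold can be learned consistently from one graph of constant degree. We determine how fast it can be learned. For $n$ vertices and any degree $d$ between the threshold and a small power of $n$, the minimax risk in the $\delta_2$ metric has order $1/\Delta$, where $\Delta\log(1+\Delta/d)=\log n$. This rate is $\log\log n/\log n$ at constant degree and $(d\log n)^{-1/2}$ for $d\ge\log n$. A polynomial-time algorithm attains it without assuming equal expected degrees, simple eigenvalues or finite rank. The same rate is optimal for the whole graphon when its rows are Lipschitz functions of the degree and the supercritical eigenfunctions. Block models whose communities are separated by these functions can be learned at the parametric rate $n^{-1/2}$.
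\end{abstract}

\section{Introduction}

Graphon estimation is the basic nonparametric problem of network analysis. Given a symmetric measurable $W:[0,1]^2\to\R_+$ and a degree parameter $d$, one draws independent uniform labels $X_1,\dots,X_n\in[0,1]$, and then a graph whose edge indicators $A_{uv}$ are conditionally independent with
\[
\Pp(A_{uv}=1\mid X_1,\dots,X_n)=\frac dn\,W(X_u,X_v).
\]
The labels are hidden, and the task is to recover $W$ up to relabeling. Step functions $W$ are the stochastic block models.

When $d$ diverges, the central question has been the rate of convergence \cite{WO,GLZ,KTV,Xu,BCCG}. The risk bounds in this line of work are obtained by first estimating the $n\times n$ matrix of edge probabilities. They are no smaller than $d^{-1/2}$; for Lipschitz graphons, \cite{KTV} gives $\sqrt{\log d/d}$. Such bounds give no decay at bounded degree. Over unrestricted classes of block models, no decay is possible \cite{MNS15,MS}.

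At bounded degree, learning is known to be possible under structural conditions. Moment methods apply when expected degrees differ between communities \cite{BCL}. Symmetric block models can be learned above the Kesten--Stigum (KS) threshold \cite{MNS15,AS}, and the general case is raised as a problem in \cite[Section 7.2]{Abbe}. The closest work to ours is that of Abbe, Li and Sly \cite{ALS}. They consider a bounded graphon with constant expected degree whose eigenvalues above the KS threshold are simple, and they estimate its projection on those eigenvalues consistently and efficiently. Their theorem has no rate. To our knowledge, neither an upper nor a lower bound on the rate was known for this problem.

This paper finds the minimax rate, from constant to polynomial degree, and attains it in polynomial time. At constant degree, accuracy $\varepsilon$ requires $\exp(\Theta(\varepsilon^{-1}\log\varepsilon^{-1}))$ vertices. This holds for Lipschitz graphons of rank two, however far above the threshold the constant degree lies. At large degree, the optimal rate is smaller than $d^{-1/2}$ by a factor $\sqrt{\log n}$.

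The same rates occur in estimating a Poisson mixing distribution from independent samples \cite{Miao}; see \cite{TKV,VKVK} for binomial mixtures. We owe to that literature the use of polynomial approximation for upper bounds and of matching moments for lower bounds, surveyed in \cite{WY}. In a graph there is no given statistic whose law is such a mixture. One has to be constructed, with polynomial accuracy and all the way down to the KS threshold, and the lower bound must hold against every function of the graph.

\section{Main Results}

\begin{defn}
For kernels $W,W'$, let $\delta_2(W,W')$ be the infimum of $\|W\circ(\phi,\phi)-W'\circ(\phi',\phi')\|_2$ over measure-preserving maps $\phi,\phi'$ of $[0,1]$. Equivalently, the infimum is over couplings of the two label spaces \cite{Janson}.
\end{defn}

Let $T$ be the integral operator of $W$, with eigenvalues $\lambda_1\ge|\lambda_2|\ge\cdots$ and orthonormal eigenfunctions $f_i$. Write $W_x=W(x,\cdot)$ and $D(x)=\int W_x$. For $\lambda_i\neq0$ we use the version $f_i(x)=\lambda_i^{-1}\langle W_x,f_i\rangle$. Fix $M\ge2$ and $\theta,\gamma>0$.

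\medskip\noindent\textbf{Assumption 1.} $0\le W\le M$ and $\lambda_1\le1$.

\smallskip\noindent\textbf{Assumption 2.} $d\theta^2\ge1+\gamma$.

\medskip
The eigenvalues of $Q=dW$ are $\mu_i=d\lambda_i$. Under these assumptions, $|\lambda_i|\ge\theta$ implies the KS condition $\mu_i^2\ge(1+\gamma)\mu_1$. Let $r$ be the number of indices with $|\lambda_i|\geq\theta$, and put
\[
W_{[r]}=\sum_{i\le r}\lambda_i\,f_i\otimes f_i,\qquad F(x)=\big(D(x),\lambda_1f_1(x),\dots,\lambda_rf_r(x)\big).
\]
Define $\Delta=\Delta(n,d)>0$ by $\Delta\log(1+\Delta/d)=\log n$, so that
\[
\frac1\Delta\asymp\frac{\log(2+d^{-1}\log n)}{\log n}\quad(d\le\log n),\qquad\quad\frac1\Delta\asymp\frac1{\sqrt{d\log n}}\quad(d\ge\log n).
\]
The quantity $\Delta$ is the scale on which the largest degree of an Erd\H{o}s--R\'enyi graph exceeds its mean $d$.

Throughout, $n$ is large. The constants $c,C$ depend only on the fixed parameters of the class, and $c_0>0$ depends only on $M,\theta,\gamma$. We write $\hat W$ for the output of Algorithm 1. For a function $\varphi$ with $\varphi(0)=0$, the kernel $\varphi(W)$ is obtained by applying $\varphi$ to the eigenvalues.

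\begin{thm}\label{t:proj}
Suppose Assumption 2 holds and $d\le n^{c_0}$.
\begin{enumerate}
\item[(i)] For every $W$ satisfying Assumption 1 and every Lipschitz $\varphi$ vanishing on $[-\theta,\theta]$,
\[
\E\,\delta_2\big(\varphi(\hat W),\varphi(W)\big)\le C\,\mathrm{Lip}(\varphi)/\Delta .
\]
\item[(ii)] Fix $\theta<\theta'<1$. Let $\mathcal W$ be the class of graphons that satisfy Assumption 1 and have no eigenvalue of modulus in $[\theta,\theta')$. Then, with the infimum over all estimators,
\[
\inf_{\tilde W}\sup_{W\in\mathcal W}\E\,\delta_2(\tilde W,W_{[r]})\asymp\frac1\Delta .
\]
The lower bound already holds for uniformly Lipschitz graphons of rank two, with $D\equiv1$ and simple nonzero eigenvalues, both at least $\theta'$.
\end{enumerate}
\end{thm}

This contains the setting of \cite{ALS}. Given $Q$, let $\mu_{r_0}$ be its last eigenvalue above the threshold. Take $d=\mu_1$ and $\sqrt{\mu_1}<d\theta<d\theta'\le|\mu_{r_0}|$. The projection $Q_{r_0}$ is then learned at rate $\log\log n/\log n$, and this rate cannot be improved uniformly.

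To learn all of $W$, we ask that $F$ control the rows.

\medskip\noindent\textbf{Assumption 3.} For some $\Lambda\geq3$ and $\alpha\in(0,1]$, and all $x,y$, we have $\|W_x-W_y\|_2\le\Lambda|F(x)-F(y)|^\alpha$.

\begin{thm}\label{t:whole}
Suppose Assumption 2 holds and $d\le n^{c_0}$. Let $\mathcal W_\alpha$ be the class defined by Assumptions 1 and 3. Then
\[
\sup_{W\in\mathcal W_\alpha}\E\,\delta_2(\hat W,W)\le C\Delta^{-\alpha},
\]
and, if $\theta<1$,
\[
\inf_{\tilde W}\sup_{W\in\mathcal W_\alpha}\E\,\delta_2(\tilde W,W)\ge c\min\{\Delta^{-\alpha},d^{-1/2}\}.
\]
\end{thm}

Since $\Delta^2\ge d\log n$, the bounds match for all $d$ in this range when $\alpha=1$. For $\alpha<1$ they match whenever $d\le\Delta^{2\alpha}$, which includes every constant degree.

\begin{cor}\label{c:size}
Fix $\theta<1$ and a degree $d$ satisfying Assumption 2. Consider the graphons satisfying Assumption 1 whose nonzero eigenvalues all have modulus at least $\theta$. The number of vertices needed to learn this class with expected error $\varepsilon$ is $\exp(\Theta(\varepsilon^{-1}\log\varepsilon^{-1}))$, with or without a restriction to polynomial time.
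\end{cor}

For block models with separated communities the rate is much faster.

\begin{thm}\label{t:sbm}
Fix $k$ and $p_0>0$, and suppose Assumptions 1 and 2 hold with $d\le n/M$. Let $W$ have $k$ blocks, with weights $p_a\ge p_0$ and values $w_{ab}$. Suppose the values of $F$ on distinct blocks are at least $p_0$ apart. There is a polynomial-time estimator such that, after a permutation of the blocks and uniformly over this class,
\[
\max_a|\hat p_a-p_a|+\max_{a,b}|\hat w_{ab}-w_{ab}|=O_{\Pp}(n^{-1/2}).
\]
\end{thm}

The weights could not be estimated faster even if the labels were observed. The hypothesis holds, for example, when one eigenvector above the threshold has distinct entries.

\begin{rmk}
The algorithm receives $d,M,\theta,\gamma$ but not $r,\Lambda,\alpha$. Its running time is polynomial, with an exponent that depends on $M,\theta,\gamma$; it is not nearly linear as in \cite{ALS}. Some upper bound on $d$ is needed in Theorems \ref{t:proj} and \ref{t:whole}, because unknown block weights alone cause a $\delta_2$ error of order $n^{-1/4}$ \cite{KTV}. We have not optimized $c_0$.
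\end{rmk}

\textbf{Discussions of assumptions.} The bound $\lambda_1\le1$ only fixes the scale of $d$, and $\gamma$ may be arbitrarily small. Assumption 3 holds in the following cases.
\begin{enumerate}
\item $W=W_{[r]}$. Here $\|W_x-W_y\|_2\le|F(x)-F(y)|$, so $\alpha=1$.
\item $W$ is Lipschitz and $|D(x)-D(y)|\ge c|x-y|$. Here $\alpha=1$ for every $\theta$, so the upper bound applies at every degree $d>0$.
\item $W(x,y)=w(\langle x,y\rangle)$ on a sphere of fixed dimension, and the eigenvalue of the coordinate functions has modulus at least $\theta$. Then $\alpha=1$ if $w$ is Lipschitz, and $\alpha=1/2$ if $w$ is a multiple of the indicator of $[t,1]$.
\item $x\mapsto W_x$ is an injective $C^1$ curve in $L^2$ with nonvanishing derivative, and $\theta$ is small enough. Indeed, the unit vectors $(W_x-W_y)/\|W_x-W_y\|_2$ form a relatively compact subset of $(\ker T)^\perp$. Some finite spectral projection therefore keeps half the length of each, which gives $\alpha=1$. Every such graphon is learned at rate $1/\Delta$ once $d$ exceeds a finite value.
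\end{enumerate}

\section{Algorithm}

The algorithm has four steps.
\begin{enumerate}
\item We split the vertices into a training set $V_1$ and a test set $V_2$.
\item From self-avoiding paths in $V_1$ we compute weights $\xi_u\in\R^m$, where $m$ is a constant. They define a function, used only in the analysis,
\[
\Phi(x)=\frac1n\sum_{u\in V_1}W(x,X_u)\,\xi_u .
\]
Up to a small error, $F$ is a linear image of $\Phi$.
\item For each $v\in V_2$, weighted stars centered at $v$ give nearly unbiased estimates of $e^{i\omega\cdot\Phi(X_v)}$, for frequencies up to $L\asymp\Delta$.
\item From these we estimate the block model obtained by rounding $\Phi$ at random to a grid of mesh about $1/L$.
\end{enumerate}

\textbf{Some discussions.} Sample splitting followed by weighted star counts is the idea of \cite{ALS}, where the weights are eigenvectors of the non-backtracking matrix \cite{BLM}; see also \cite{SM}. We instead use long self-avoiding paths \cite{Mas,MNS18}, counted by color coding \cite{AYZ} as in \cite{HS}. Paths of different lengths are combined in \cite{AS} to cancel dominant eigenvalues. Our combination approximates a spectral projection on a region of the complex plane. This allows a second moment calculation by contour integration, which is unaffected by rank and multiplicities.

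\begin{algorithm}[H]
\caption{Graphon estimation at resolution $1/\Delta$}
\begin{algorithmic}[1]
\Statex \textbf{Input:} the graph, and $d,M,\theta,\gamma$
\State $(V_1,V_2)\gets$ \textproc{Vertex\_Splitting}
\State $(\xi_u)_{u\in V_1}\gets$ \textproc{Path\_Filter}$(V_1)$
\State $(U_\omega(v))_{\omega,\,v\in V_2}\gets$ \textproc{Star\_Count}$(V_2,\xi)$
\State \Return $\hat W\gets$ \textproc{Block\_Estimation}$(V_2,U)$
\end{algorithmic}
\end{algorithm}

\noindent\textbf{Function} \textproc{Vertex\_Splitting}. Put $\epsilon=1-(1+\gamma)^{-1/3}$, $\nu=(1-\epsilon)n$ and $\bar d=(1-\epsilon)d$. Let $V_1$ be the first $\mathrm{Poisson}(\nu)$ vertices and $V_2$ the last $n_2=\lfloor\epsilon n/2\rfloor$. If they overlap, output $0$.

\medskip\noindent\textbf{Function} \textproc{Path\_Filter}. Put
\[
\theta_0=\theta(1+\gamma)^{-1/6},\qquad r_*=\lfloor M^2/\theta_0^2\rfloor,\qquad\kappa=\frac{\theta-\theta_0}{3(r_*+1)},
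\]
and note that $\bar d\theta_0^2\ge(1+\gamma)^{1/3}$. For each $\tau\in\{\theta_0+3\kappa j:0\le j\le r_*\}$ do the following. Let
\[
\mathcal K_0=\{|z|\le\tau+\kappa\},\qquad\mathcal K_1=\{\tau+2\kappa\le|\mathrm{Re}\,z|\le1+\theta,\ |\mathrm{Im}\,z|\le\kappa\}.
\]
By Runge's theorem, there is a fixed real polynomial $q$ with $q(0)=0$, $|q|\le1/20$ on $\mathcal K_0$ and $|1-q|\le1/20$ on $\mathcal K_1$. Let $t$ be the least odd integer above $2\log_2n$, and set
\[
P(z)=\sum_{j>t/2}\binom tj q(z)^j(1-q(z))^{t-j}=\sum_{\ell\ge1}c_\ell z^\ell .
\]
Then $\deg P=O(\log n)$ and $\sum|c_\ell|=n^{O(1)}$. Since $2^t(21/400)^{t/2}\le2^{-t}$,
\begin{equation}\label{e:P}
|P|\le n^{-2}\text{ on }\mathcal K_0,\qquad|1-P|\le n^{-2}\text{ on }\mathcal K_1.
\end{equation}
Let $S_\ell(u,v)$ count the self-avoiding paths with $\ell$ edges from $u$ to $v$ inside $V_1$, and define
\[
H=\sum_\ell c_\ell\,\bar d^{-\ell}S_\ell .
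\]
Compute a symmetric approximation $\hat H$ by color coding (Section \ref{s:coord}). Draw a $|V_1|\times(r_*+4)$ standard Gaussian matrix $\mathsf G$, put $Y=\hat H\mathsf G$, and form $\sqrt n\,Y/(M\|Y\|_F)$, with $0/0=0$.

Place these $r_*+1$ matrices side by side, together with one column whose entries are all $1/M$. The rows of the result are the $\xi_u\in\R^m$, where $m=1+(r_*+1)(r_*+4)$. By construction and Cauchy--Schwarz, for each coordinate $j$,
\begin{equation}\label{e:xi}
\frac1n\sum_u\xi_{u,j}^2\le M^{-2},\qquad|\Phi_j(x)|\le1 .
\end{equation}

\noindent\textbf{Function} \textproc{Star\_Count}. Put $L=\lfloor\Delta/(64m^2)\rfloor$. Let $J=\infty$ if $L\le d$, and $J=8mL$ otherwise. For $v\in V_2$ and $\omega\in\mathbb Z^m$ with $\|\omega\|_\infty\le L$, compute
\[
U_\omega(v)=\sum_{I\subseteq V_1,\ |I|\le J}\ \prod_{u\in I}\frac{i\,A_{uv}\,\omega\cdot\xi_u}{d}.
\]

\noindent\textbf{Function} \textproc{Block\_Estimation}. We use the Fej\'er--Korovkin kernel. With $\sigma_j=\sin\frac{\pi j}{L+1}$, it is
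\[
K(t)=\frac{\big|\sum_{j=1}^L\sigma_je^{ijt}\big|^2}{(L+1)\sum_{j=1}^L\sigma_j^2}=\sum_{|j|<L}k_je^{ijt}.
\]
For $s$ in the grid $\mathcal S=\frac{2\pi}{L+1}\{0,\dots,L\}^m$, let
\[
\hat\psi_s(v)=\mathrm{Re}\sum_{\|\omega\|_\infty<L}k_{\omega_1}\cdots k_{\omega_m}e^{-i\omega\cdot s}\,U_\omega(v),
\]
\[
\hat p_s=\frac1{n_2}\sum_{v\in V_2}\hat\psi_s(v),\qquad
\hat b_{ss'}=\frac{n}{d\,n_2(n_2-1)}\sum_{v\ne v'\in V_2}A_{vv'}\hat\psi_s(v)\hat\psi_{s'}(v').
\]
Let $\tilde p$ be a probability vector nearest to $\hat p$ in $\ell_1$. Let $\hat w_{ss'}$ be the point of $[0,M]$ nearest to $\hat b_{ss'}/(\tilde p_s\tilde p_{s'})$, or $0$ if the denominator vanishes. Output the block model $\hat W$ with weights $\tilde p$ and values $\hat w$.

\medskip\textbf{Complexity.} Color coding takes polynomial time because the paths have length $O(\log n)$. Each $U_\omega(v)$ is a sum of elementary symmetric polynomials and is computed by dynamic programming. There are polynomially many frequencies and blocks.

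\section{Proof Outline}

We state the main lemmas here and prove them in Sections 5 and 6. Assumptions 1 and 2 are in force for the first four.

Since $\sum\lambda_i^2\le M^2$, at most $r_*$ eigenvalues have modulus at least $\theta_0$. Hence one of the values $\tau$ used by the algorithm has no $|\lambda_i|$ in $(\tau,\tau+3\kappa)$. Fix such a $\tau$, with its matrix $H$, and let $\Pi$ project on the eigenvalues of modulus greater than $\tau$. For a function $g$, write $\mathbf g=(g(X_u))_{u\in V_1}$. In the next lemma we imagine an infinite supply of vertices, so that $|V_1|$ is exactly Poisson.

\begin{lem}\label{l:path}
Let $|g|,|h|\le1$. Then:
\begin{enumerate}
\item[(a)] $\E\|H\|_F^2\le C$;
\item[(b)] $\E|H\mathbf g|^2\le C$ if $\Pi g=0$;
\item[(c)] $\E\big(\nu^{-1}\mathbf h^\top H\mathbf g-\langle h,\Pi g\rangle\big)^2\le C/n$.
\end{enumerate}
\end{lem}

Thus $H$ acts like $\Pi$, up to errors of relative size $n^{-1/2}$ on fixed functions. Let $\mathcal T$ denote the training data: the labels and edges in $V_1$, and the randomness of the first two functions.

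\begin{lem}\label{l:coord}
There are a $\mathcal T$-measurable event $\mathcal E$, on which $V_1$ and $V_2$ are disjoint, and a $\mathcal T$-measurable matrix $\sB$, such that
\[
\Pp(\mathcal E^c)\le C/n,\qquad\E\big[1_{\mathcal E}\|\sB\|^2\big]\le C,\qquad\E\big[1_{\mathcal E}\|F-\sB\Phi\|_2^2\big]\le C/n .
\]
\end{lem}

The next lemma shows where $\Delta$ comes from.

\begin{lem}\label{l:star}
Let $L\ge1$ be any integer with $m^2L^2\le n$, and let $\|\omega\|_\infty\le L$. Condition on $\mathcal T$ and $X_v=x$, and write $\mathrm{bias}=|\E U_\omega(v)-e^{i\omega\cdot\Phi(x)}|$.
\begin{enumerate}
\item[(a)] If $J=\infty$, then $\mathrm{bias}\le m^2L^2/n$ and $\E|U_\omega(v)|^2\le e^{m^2L^2/d}$.
\item[(b)] If $J=8mL$ and $L>d$, then $\mathrm{bias}\le m^2L^2/n+e^{-L}$ and $\E|U_\omega(v)|^2\le e^{3m^2L}(L/d)^{8mL}$.
\end{enumerate}
For the algorithm's $L$ and $J$, it follows that $\E|U_\omega(v)|^2\le\exp(16m^2L\log(1+L/d))\le n^{1/4}$.
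\end{lem}

Put $\psi_s(x)=\prod_jK(\Phi_j(x)-s_j)$. We will see that these form a probability vector in $s$. Let $X$ be uniform and, given $X$, let $Z=s$ with probability $\psi_s(X)$. Let $\bar W$ be the block model obtained by averaging $W$ given $Z$. Its weights are $p_s=\int\psi_s$ and its values are $w_{ss'}=b_{ss'}/(p_sp_{s'})\in[0,M]$, where $b_{ss'}=\langle\psi_s,T\psi_{s'}\rangle$ and $0/0=0$. Let $X'$ be a copy of $X$ that is conditionally independent of it given $Z$.

\begin{lem}\label{l:blur}
Let $c_0=1/(8m+8)$ and $d\le n^{c_0}$. On $\mathcal E$,
\[
\E\big[\,|\Phi(X)-\Phi(X')|^2\mid\mathcal T\big]\le C/L^2,\qquad\E\big[\delta_2(\hat W,\bar W)^2\mid\mathcal T\big]\le C/L^2 .
\]
\end{lem}

These lemmas give the upper bounds. The lower bounds rest on the fact that the edges at a vertex do not reveal the parity of a binomial label.

\begin{lem}\label{l:parity}
Let $1\le d\le n/4$. There are $\rho\in[c/\Delta,1/2]$ and symmetric probability measures $\pi_+,\pi_-$, with disjoint supports in $\rho\mathbb Z\cap[-\frac12,\frac12]$ and equal second moments, with the following property. Whenever $p_u\in[\frac d{2n},\frac{2d}n]$ and $|b_u|\le\frac dn$ for $u<n$, with all $p_u\pm b_u/2\in[0,1]$, the two mixtures
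\[
\int\bigotimes_{u<n}\mathrm{Ber}(p_u+tb_u)\,\pi_\pm(dt)
\]
are within $2n^{-2}$ in total variation.
\end{lem}

\section{Proofs}

\subsection{Coordinates}\label{s:coord}

We first compute $\hat H$. Color the vertices independently and uniformly with $\ell+1$ colors. A given path with $\ell$ edges gets distinct colors with a known probability, which is at least $e^{-\ell-1}$. The paths with distinct colors can be counted in time $2^\ell n^{O(1)}$ \cite{AYZ}. Rescale the count and average over $N_0$ colorings. Given the graph, this yields an unbiased estimate of $S_\ell(u,v)$ with standard deviation at most $(e^{\ell+1}/N_0)^{1/2}S_\ell(u,v)$. Moreover,
\[
\E\sum_{u,v}S_\ell(u,v)=\nu\bar d^{\ell}\langle1,T^\ell1\rangle\le\nu\bar d^\ell .
\]
So a polynomial $N_0$ gives $\E\|\hat H-H\|_F\le n^{-2}$.

\begin{proof}[Proof of Lemma \ref{l:coord}]
Let $r'$ be the rank of $\Pi$, so that $r\le r'\le r_*$. For $i\le r'$ we have $|f_i|\le M/\theta_0$. Let $\mathbf f$ be the matrix with columns $\mathbf f_1,\dots,\mathbf f_{r'}$. Let $\mathcal E$ be the event that $V_1$ and $V_2$ are disjoint, that $\|\hat H-H\|_F\le1/n$, and that $\|\nu^{-1}\mathbf f^\top H\mathbf f-I\|\le1/4$. By Poisson concentration, the preceding paragraph and Lemma \ref{l:path}(c), $\Pp(\mathcal E^c)\le C/n$.

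The constant column of $\xi$ gives a coordinate $\Phi_0$ with $\frac{nM}\nu\Phi_0(x)=\nu^{-1}\sum_uW(x,X_u)$. This has mean $D(x)$ and variance at most $M^2/\nu$, which handles the first coordinate of $F$. If $r'=0$ we are done.

Otherwise, condition on $\hat H$ and the labels, on $\mathcal E$. For a unit vector $y\in\R^{r'}$,
\[
\tfrac12\le\nu^{-1}(\mathbf fy)^\top\hat H\mathbf fy\le C\nu^{-1/2}|\hat H\mathbf fy| .
\]
Hence $\mathsf V=\nu^{-1}\mathbf f^\top\hat H^2\mathbf f\succeq cI$. The matrix $\sC=\nu^{-1/2}\mathbf f^\top Y$ equals $\mathsf V^{1/2}\mathsf G'$, where $\mathsf G'$ is a standard Gaussian $r'\times(r_*+4)$ matrix. The squared Frobenius norm of the pseudoinverse of $\mathsf G'$ is the sum of the inverse squared distances from each row to the span of the others. Each squared distance is chi-square with at least five degrees of freedom. Therefore the right inverse $\sC^\dagger$ satisfies $\E_{\mathsf G}\|\sC^\dagger\|^4\le C$.

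Write $W_x=\sum_{i\le r'}\lambda_if_i(x)f_i+g_x$, where $\Pi g_x=0$ and $|g_x|\le C$. Put $\tilde F(x)=(\lambda_if_i(x))_{i\le r'}$, and let $\Phi^\tau$ be the block of coordinates of $\Phi$ that belongs to $\tau$. Then
\[
M\sqrt{n/\nu}\,\|Y\|_F\,\Phi^\tau(x)=\sC^\top\tilde F(x)+\nu^{-1/2}Y^\top\mathbf g_x .
\]
Multiply by $(\sC^\dagger)^\top$, and put $\sB'=M\sqrt{n/\nu}\,\|Y\|_F(\sC^\dagger)^\top$. By Cauchy--Schwarz and the comparison of Gaussian fourth and second moments,
\[
\E_{\mathsf G}\|\sB'\|^2\le C\|\hat H\|_F^2,\qquad\E_{\mathsf G}|\tilde F(x)-\sB'\Phi^\tau(x)|^2\le C\nu^{-1}|\hat H\mathbf g_x|^2 .
\]
On $\mathcal E$ we have $\|\hat H\|_F\le\|H\|_F+1$ and $|\hat H\mathbf g_x|\le|H\mathbf g_x|+C$. Apply Lemma \ref{l:path}(a) and (b), integrate over $x$, and keep the first $r$ rows of $\sB'$.
\end{proof}

\subsection{Star Counts}

\begin{proof}[Proof of Lemma \ref{l:star}]
The variables $y_u=A_{uv}\,\omega\cdot\xi_u/d$ are independent, with means $a_u=W(x,X_u)\,\omega\cdot\xi_u/n$. We have $\sum a_u=\omega\cdot\Phi(x)$, and \eqref{e:xi} gives
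\[
\sum|a_u|\le mL,\qquad\sum a_u^2\le m^2L^2/n,\qquad\sum\E y_u^2\le m^2L^2/d .
\]
If $J=\infty$, then $U_\omega(v)=\prod(1+iy_u)$. Its second moment is $\prod(1+\E y_u^2)$ and its mean is $\prod(1+ia_u)$. Since $|(1+ia)e^{-ia}-1|\le a^2/2$, the bias is at most $\exp(\frac12\sum a_u^2)-1\le m^2L^2/n$. This proves (a).

Truncation at $J=8mL$ changes the mean by at most $\sum_{j>J}(mL)^j/j!\le\sum_{j>J}e^{-j}\le e^{-L}$. For the second moment, substitute $y_u=a_u+\chi_u$ and expand:
\[
U_\omega(v)=\sum_{|I|\le J}z_I\prod_{u\in I}\chi_u,\qquad|z_I|\le\prod_u(1+|a_u|)\le e^{mL}.
\]
The products are orthogonal, so for $L>d$,
\[
\E|U_\omega(v)|^2\le e^{2mL}\sum_{j\le J}\frac{(m^2L^2/d)^j}{j!}\le e^{2mL}(L/d)^Je^{m^2L}.
\]
This proves (b). For the last assertion, use $\log(1+t)\ge\min(t,1)\log2$ and $L\log(1+L/d)\le(L/\Delta)\log n$.
\end{proof}

\subsection{Graphon Estimation}

\begin{proof}[Proof of Lemma \ref{l:blur}]
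We have $K\ge0$ and $|k_j|\le k_0=1/(L+1)$. The identity $\sigma_{j-1}+\sigma_{j+1}=2\cos(\frac\pi{L+1})\sigma_j$ gives $k_1=k_0\cos\frac\pi{L+1}$. Summation over $L+1$ equally spaced points $s$ annihilates all nonzero frequencies of size at most $L$. So for every $\phi$,
\[
\sum_sK(\phi-s)=1,\qquad\sum_sK(\phi-s)|e^{i\phi}-e^{is}|^2=2-2\cos\frac\pi{L+1}\le\frac{\pi^2}{L^2}.
\]
In particular the $\psi_s(x)$ form a probability vector. For $\phi,\phi'\in[-1,1]$ we have $|\phi-\phi'|\le\frac\pi2|e^{i\phi}-e^{i\phi'}|$. The first claim follows from the triangle inequality through $e^{iZ_j}$ in each coordinate.

For the second claim, all expectations are conditional on $\mathcal T$. The coefficients defining $\hat\psi_s$ have $\ell_1$ norm at most $2^m$. By Lemma \ref{l:star},
\[
\big|\E[\hat\psi_s(v)\mid X_v]-\psi_s(X_v)\big|\le C(e^{-L}+L^2/n),\qquad\E[\hat\psi_s(v)^2\mid X_v]\le Cn^{1/4}.
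\]
Given the labels, the variables attached to distinct test vertices are independent of each other and of the edges inside $V_2$. So $\hat p_s$ and $\hat b_{ss'}$ have bias $O(e^{-L}+L^2/n)$, and $\mathrm{Var}\,\hat p_s\le Cn^{-3/4}$.

Next, $\hat b_{ss'}$ is the average of the terms $\frac ndA_{vv'}\hat\psi_s(v)\hat\psi_{s'}(v')$. Terms on disjoint pairs are independent. The covariance of two terms is $O(n^{1/2})$ if they share one vertex, and $O(n^{3/2}/d)$ if they share both. Hence $\mathrm{Var}\,\hat b_{ss'}\le Cn^{-1/2}$.

By the definition of $\hat w$,
\[
\tilde p_s\tilde p_{s'}|\hat w_{ss'}-w_{ss'}|\le|\hat b_{ss'}-b_{ss'}|+M|\tilde p_s\tilde p_{s'}-p_sp_{s'}| .
\]
Couple $\tilde p$ and $p$ so that they agree with probability $1-\frac12\|\tilde p-p\|_1$. Since $\|\tilde p-p\|_1\le2\|\hat p-p\|_1$, we get
\[
\delta_2(\hat W,\bar W)^2\le6M^2\|\hat p-p\|_1+M\|\hat b-b\|_1 .
\]
The expectation of the right side is at most $CL^{2m}(e^{-L}+L^2/n+n^{-1/4})$. This is $O(L^{-2})$, because $L\le Cn^{c_0/2}\log n$.
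\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{t:proj} and \ref{t:whole}]
Let $\varrho^2=\E[\,|F(X)-F(X')|^2\mid\mathcal T]$. By Lemma \ref{l:blur}, on $\mathcal E$ we have $\varrho^2\le C\|\sB\|^2/L^2+6\|F-\sB\Phi\|_2^2$. Lemma \ref{l:coord} and $L\asymp\Delta$ then give
\begin{equation}\label{e:rho}
\E[1_{\mathcal E}\varrho^2]\le C/\Delta^2 .
\end{equation}
The losses are bounded, so $\mathcal E^c$ contributes only $O(1/n)$. Regard kernels as operators on the $L^2$ space of the pair $(X,Z)$, and let $\sP$ be conditional expectation given $Z$. Then $\bar W=\sP W\sP$.

Under Assumption 3, Jensen's inequality gives
\[
\delta_2(\bar W,W)^2\le4\|(1-\sP)W\|_\HS^2=2\,\E\big[\|W_X-W_{X'}\|_2^2\mid\mathcal T\big]\le2\Lambda^2\varrho^{2\alpha}.
\]
With \eqref{e:rho} and Lemma \ref{l:blur}, this proves the upper bound of Theorem \ref{t:whole}.

For Theorem \ref{t:proj}, recall that self-adjoint Hilbert--Schmidt operators satisfy
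\begin{equation}\label{e:lip}
\|\varphi(A)-\varphi(A')\|_\HS\le\mathrm{Lip}(\varphi)\|A-A'\|_\HS .
\end{equation}
This follows by comparing matrix entries between an eigenbasis of $A$ and an eigenbasis of $A'$. It implies the same inequality for $\delta_2$, so it remains to compare $\varphi(\bar W)$ with $\varphi(W)$.

Let $\Pi_r$ project on $f_1,\dots,f_r$, and put $W^\perp=W-W_{[r]}$ and
\[
A=W_{[r]}+(1-\Pi_r)\sP W^\perp\sP(1-\Pi_r).
\]
The two summands act on orthogonal subspaces, and the second has operator norm at most $\theta$. Hence $\varphi(A)=\varphi(W)$. Put $\zeta=\|(1-\sP)\Pi_r\|_\HS$. Then
\[
\zeta^2=\frac12\sum_{i\le r}\E[(f_i(X)-f_i(X'))^2\mid\mathcal T]\le\varrho^2/\theta^2 .
\]
We have $\|\sP W_{[r]}\sP-W_{[r]}\|_\HS\le2\zeta$. Since $W^\perp\Pi_r=0$, we also have $\|\sP W^\perp\sP\Pi_r\|_\HS\le\zeta$. Together these give $\|\bar W-A\|_\HS\le4\zeta$. Now \eqref{e:rho}, \eqref{e:lip} and Lemma \ref{l:blur} prove (i).

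For the upper bound in (ii), let $\varphi$ vanish on $[-\theta,\theta]$, equal the identity outside $(-\theta',\theta')$, and be linear in between. Then $\varphi(W)=W_{[r]}$ on $\mathcal W$.
\end{proof}

\subsection{Block Models}

The last step of the next proof is a test polynomial argument of the kind used for finite mixtures \cite{HK,WY}.

\begin{proof}[Proof of Theorem \ref{t:sbm}]
Run the first two functions. The map $\Phi$ is constant on each block $a$, with value $\phi_a$. Put $z_a=(e^{i\phi_{a,j}})_j\in\R^{2m}$. By Lemma \ref{l:coord} and the separation of $F$, with probability arbitrarily close to one the $z_a$ are separated by a positive constant. We work on this event.

Compute $U_\omega$ with $J=\infty$ and $\|\omega\|_\infty\le4k$. Average $U_\omega(v)$ over $V_2$, and $\frac ndA_{vv'}U_\omega(v)U_{\omega'}(v')$ over ordered pairs in $V_2$. By Lemma \ref{l:star}(a) and the variance computation in Lemma \ref{l:blur}, these averages estimate
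\[
\sum_ap_ae^{i\omega\cdot\phi_a}\qquad\text{and}\qquad\sum_{a,b}p_ap_bw_{ab}\,e^{i\omega\cdot\phi_a+i\omega'\cdot\phi_b}
\]
with error $O_\Pp(n^{-1/2})$. Choose $(\hat\phi_a,\hat p_a,\hat w_{ab})$ on a grid of mesh $1/n$, with $\hat p$ a probability vector and $\hat w\in[0,M]$, to minimize the largest discrepancy from the averages. The grid has polynomial size. The fitted and true moments then differ by at most some $\eta=O_\Pp(n^{-1/2})$. Consequently, they differ by $O(\eta)$ on polynomials in $z$ with bounded coefficients and degree at most $4k$, and on products of two such polynomials.

Testing against $\prod_b|z-\hat z_b|^2$ gives $\sum_ap_a\prod_b|z_a-\hat z_b|^2=O(\eta)$. After relabeling, we therefore have $|\hat z_a-z_a|=o_\Pp(1)$ for every $a$. The polynomial
\[
u_a(z)=\prod_{b\ne a}|z-z_b|^2|z-\hat z_b|^2
\]
is bounded below near $z_a$, so $1/u_a$ is Lipschitz there. Multiply $u_a$ by an affine function with bounded coefficients that agrees with $1/u_a$ at $z_a$ and $\hat z_a$. The product equals $1$ at these two points and $0$ at all other true and fitted points. Testing against these products gives
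\[
\hat p_a-p_a=O(\eta),\qquad\hat p_a\hat p_b\hat w_{ab}-p_ap_bw_{ab}=O(\eta).
\]
Since $p_a\ge p_0$, the theorem follows.
\end{proof}

\subsection{Lower Bounds}

\begin{proof}[Proof of Lemma \ref{l:parity}]
If $d\le\log n$, let $a=1/2$ and let $N$ be the least even integer above $6\Delta$. Otherwise let $a=\frac12\sqrt{(\log n)/d}$ and let $N$ be the least even integer above $6\log n$. In both cases $\rho=2a/N\ge c/\Delta$.

Let $I\sim\mathrm{Bin}(N,1/2)$, and let $\pi_\pm$ be the law of $\rho(I-N/2)$ given $(-1)^I=\pm1$. These measures are symmetric and supported in $[-a,a]$. An $N$-th finite difference annihilates polynomials of degree below $N$, so their moments $m_j^\pm$ agree for $j<N$.

With respect to $\bigotimes\mathrm{Ber}(p_u)$, the measure $\bigotimes\mathrm{Ber}(p_u+tb_u)$ has density $\prod_u(1+t\beta_u\chi_u)$. Here the $\chi_u$ are independent with mean $0$ and variance $1$, and $\sum\beta_u^2=\sum b_u^2/(p_u(1-p_u))\le4d$. The squared $L^2$ distance between the densities of the two mixtures is therefore at most
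\[
\sum_{j\ge N}(m_j^+-m_j^-)^2\frac{(4d)^j}{j!}\le4\sum_{j\ge N}x^j,\qquad x=\frac{4eda^2}N .
\]
In the first case $\Delta\ge d$, so $x\le(1+\Delta/d)^{-1}\le1/2$ and $x^N\le n^{-6}$. In the second case $x\le1/2$ and $x^N\le n^{-4}$. The sum is thus at most $8n^{-4}$, which gives the claim.
\end{proof}

We use two standard facts. First, consider one kernel with two different label laws, and switch the law one vertex at a time. Given the other labels, only the edges at that vertex are affected. So the total variation distance between the graphs is at most $n$ times the largest distance between the laws of those edges. Second, suppose two graph laws are within $1/2$ in total variation. Then every estimator has, under one of them, expected error at least a quarter of the distance between the two targets.

\begin{proof}[Proof of the lower bound in Theorem \ref{t:proj}]
Choose $\beta\in(0,1/2)$ with $(1-\beta)(1-2\beta)\ge\theta'$, and put $\lambda=1-\beta$. Let $W^\pm$ be the kernel $1+\lambda tt'$ with label law
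\[
(1-2\beta)\,\mathrm{Unif}\{-1,1\}+\beta\,\mathrm{Unif}[-1,1]+\beta\,\pi_\pm .
\]
The quantile functions of these laws are $(2/\beta)$-Lipschitz, so $W^\pm$ are Lipschitz graphons on $[0,1]^2$. Both laws are symmetric, with the same second moment $s^2\geq1-2\beta$. Hence $D\equiv1$, and the nonzero eigenvalues are $1$ and $\lambda s^2\in[\theta',1)$. By Lemma \ref{l:parity} with $p_u=d/n$ and $b_u=\lambda t_ud/n$, the graph laws are within $2/n$.

Under any coupling $(t_+,t_-)$ of the labels,
\[
\|W^+-W^-\|_2^2=2\lambda^2\big(s^4-(\E t_+t_-)^2\big)\ge\lambda^2s^2\min_{\varsigma=\pm1}\E(t_+-\varsigma t_-)^2 .
\]
The function $\mathrm{dist}(\cdot,\mathrm{supp}\,\pi_+)$ is $1$-Lipschitz, and its means under the two label laws differ by at least $\beta\rho$. Since $\varsigma t_-$ has the law of $t_-$, we get $\E|t_+-\varsigma t_-|\ge\beta\rho$. Thus $\delta_2(W^+,W^-)\ge\lambda s\beta\rho\ge c/\Delta$.
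\end{proof}

Corollary \ref{c:size} follows from this pair, with $\theta'\in(\theta,1)$, and from the upper bound of Theorem \ref{t:whole} with $\alpha=1$.

\begin{proof}[Proof of the lower bound in Theorem \ref{t:whole}]
Choose $\beta\in(0,1/2)$ with $(1-\beta)^2\ge\theta$, and put
\[
\lambda=1-\beta,\qquad\eta=\min\{\beta/2,\ \theta\rho^\alpha/2,\ d^{-1/2}/4\}.
\]
Labels are now pairs $(t,\sigma)$. With probability $1-\beta$, $t$ is a uniform sign and $\sigma=0$. Otherwise $\sigma$ is a uniform sign and $t\sim\pi_\sigma$. Put $s^2=\E t^2$, and define
\[
W^0=1+\lambda tt',\qquad W^1=1+\lambda tt'+\eta\sigma\sigma'.
\]
The functions $1,t,\sigma$ are orthogonal. So $W^0$ has nonzero eigenvalues $1$ and $\lambda s^2\ge\theta$, and $W^1$ has in addition the eigenvalue $\eta\beta<\theta$. Comparing ranks gives $\delta_2(W^0,W^1)\ge\eta\beta\ge c\min\{\Delta^{-\alpha},d^{-1/2}\}$.

Both graphons lie in $\mathcal W_\alpha$. Indeed, for two distinct labels, $|F-F'|=\lambda s|t-t'|\in[\theta\rho,2]$. The distance between their rows is at most $|F-F'|+2\eta\le3|F-F'|^\alpha$.

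Consider an intermediate model with kernel $W^1$, in which the law of $t$ given $\sigma=\pm1$ is $(\pi_++\pi_-)/2$. Apply Lemma \ref{l:parity} for each value of $\sigma$, with $p_u=\frac dn(1+\eta\sigma\sigma_u)$. This shows that the graph of the intermediate model is within $2/n$ of the graph of $W^1$.

To compare the intermediate model with $W^0$, reveal every $t_u$. The nonzero $\sigma_u$ remain independent uniform signs. The usual second moment formula gives
\[
1+\chi^2=\E\prod_{u<v}(1+\omega_{uv}\varsigma_u\varsigma_v),\qquad0\le\omega_{uv}\le4d\eta^2/n\le1/(4n),
\]
where the product is over the vertices with $|t_u|\le1/2$ and the $\varsigma_u$ are independent uniform signs. Only subgraphs with all degrees even survive the expectation, and each is an edge-disjoint union of cycles. Hence
\[
1+\chi^2\le\exp\Big(\sum_{\ell\ge3}\frac{4^{-\ell}}{2\ell}\Big)\le1.01 .
\]
The graphs of $W^0$ and $W^1$ are therefore within $1/2$ in total variation, and the bound follows.
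\end{proof}

\section{Proof of Lemma \ref{l:path}}

Each of $\|H\|_F^2$, $|H\mathbf g|^2$ and $(\mathbf h^\top H\mathbf g)^2$ is a sum over ordered pairs of directed self-avoiding paths. In the first, the paths have the same start and the same end. In the second, they have the same start and carry the weight $g$ at their ends. In the third, they are unconstrained and carry weights $h$ and $g$ at their starts and ends.

\subsection{Patterns and Skeletons}

A \emph{pattern} $\Theta$ is an isomorphism class of such pairs. Let $\ell,\ell'$ be the lengths of its paths. Suppose their union has $\mathsf v$ vertices and $\mathsf e$ edges, so that $\mathsf s=\ell+\ell'-\mathsf e$ edges are shared. Let $t(\Theta)$ be the integral, over the labels of the vertices, of the product of $W$ over the $\mathsf e$ edges and of the endpoint weights. Because $|V_1|$ is Poisson, the expected number of injections of $\mathsf v$ vertices into $V_1$ is exactly $\nu^{\mathsf v}$. Also $d/n=\bar d/\nu$. So $\Theta$ contributes exactly
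\begin{equation}\label{e:pattern}
c_\ell c_{\ell'}\,\nu^{\mathsf v-\mathsf e}\,\bar d^{-\mathsf s}\,t(\Theta)
\end{equation}
to the expectation.

Suppose the union is connected, with cycle rank $b=\mathsf e-\mathsf v+1$. Only $b\le2\deg P$ occurs. Call a vertex \emph{special} if it is an endpoint of one of the paths or has degree at least three. At any other vertex, the two incident edges belong to the same paths. Cutting at the special vertices therefore splits the union into \emph{chains}, each belonging to the first path only, to the second only, or to both. A chain is \emph{short} if it has one edge and \emph{long} otherwise.

The \emph{skeleton} $\Sigma$ is what remains of the pattern when the lengths of the long chains are forgotten. The patterns with a given skeleton correspond bijectively to the choices of a length at least two for each long chain, and they all have the same $b$.

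The union has at most four leaves, and $\sum(\deg-2)=2b-2$. So there are at most $2b+6$ special vertices and at most $3b+5$ chains. A skeleton is determined by listing the special vertices along each path and marking each step as short or long, and as shared or not. Hence at most $(8b+28)^{4b+12}$ skeletons have cycle rank $b$.

\subsection{Summing over Lengths}

For large $|z|$ and $|w|$, define
\[
G_\Sigma(z,w)=\sum_{\Theta\text{ with skeleton }\Sigma}z^{-\ell}w^{-\ell'}\bar d^{-\mathsf s}\,t(\Theta).
\]
The sum can be carried out chain by chain. Give a chain the variable $y=z$, $y=w$ or $y=\bar dzw$, according as it belongs to the first path only, the second only, or both. Then $G_\Sigma$ is the integral, over the labels of the special vertices, of the endpoint weights and one kernel per chain. For a short chain this kernel is $W(x,x')/y$. For a long chain it is
\begin{equation}\label{e:res}
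\sum_{j\ge2}y^{-j}\langle W_x,T^{j-2}W_{x'}\rangle=y^{-1}\big\langle W_x,(y-T)^{-1}W_{x'}\big\rangle .
\end{equation}

Let $\Omega$ be the closure of $\mathbb C\setminus(\mathcal K_0\cup\mathcal K_1)$. By the choice of $\tau$, every point of $\Omega$ is at distance at least $\kappa$ from the spectrum of $T$ and from $0$. Moreover,
\begin{equation}\label{e:KS}
|\bar dzw|>\bar d\theta_0^2\ge(1+\gamma)^{1/3}\qquad\text{whenever }|z|,|w|>\tau,
\end{equation}
while $\|T\|\le1$. This is where the KS condition is used. It follows that every chain kernel is analytic near $\Omega\times\Omega$ and bounded on it by a constant. Thus $|G_\Sigma|\le C^{b+1}$ on $\Omega\times\Omega$.

By \eqref{e:pattern} and Cauchy's formula, the total contribution of $\Sigma$ is
\begin{equation}\label{e:contour}
\frac{\nu^{1-b}}{(2\pi i)^2}\oint\!\!\oint P(z)P(w)\,G_\Sigma(z,w)\,\frac{dz}z\,\frac{dw}w .
\end{equation}
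The contours are initially large circles. We deform each of them to $\partial\mathcal K_0\cup\partial\mathcal K_1$, where $|P|\le2$ by \eqref{e:P}. So \eqref{e:contour} is at most $C^{b+1}\nu^{1-b}$ in modulus. For $b_0\in\{0,1\}$, the connected patterns with $b\ge b_0$ therefore contribute at most
\begin{equation}\label{e:sum}
\sum_{b=b_0}^{2\deg P}(8b+28)^{4b+12}C^{b+1}\nu^{1-b}\le C'\nu^{1-b_0},
\end{equation}
since the ratio of consecutive terms is $O(n^{-1}\log^4n)$.

\subsection{Conclusion}

\emph{Part (c).} The mean of $\mathbf h^\top H\mathbf g$ is $\nu\langle h,P(T)g\rangle$, and $\|P(T)-\Pi\|\le n^{-2}$ by \eqref{e:P}. By \eqref{e:pattern}, the vertex-disjoint pairs of paths contribute exactly the square of the mean. All other patterns are connected, so the variance is $O(\nu)$ by \eqref{e:sum}. This proves (c).

\emph{Parts (a) and (b).} Here every pattern is connected, and those with $b\ge1$ contribute $O(1)$ by \eqref{e:sum}. There remain boundedly many skeletons with $b=0$. We claim that for each of them, and each $w$ on the contour, $G_\Sigma(\cdot,w)$ is analytic on $\{|z|>\tau\}$.

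For shared chains this follows from \eqref{e:KS}. In (a), two paths in a tree with the same endpoints coincide, so there are no other chains. In (b), the paths share an initial segment and never meet again. The rest of the first path is either empty or a single chain ending at a leaf with weight $g$. Integrating over the label of that leaf turns its kernel into
\[
z^{-1}\langle W_x,g\rangle\qquad\text{or}\qquad z^{-1}\big\langle W_x,(z-T)^{-1}Tg\big\rangle .
\]
Both are analytic on $\{|z|>\tau\}$, because $\Pi g=0$. This proves the claim.

For these skeletons, the $z$-integral over $\partial\mathcal K_1$ in \eqref{e:contour} therefore vanishes. On $\partial\mathcal K_0$ we have $|P(z)|\le n^{-2}$. They contribute $O(\nu n^{-2})$, which proves (a) and (b). \qed

\end{document}
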